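\documentclass[12pt]{article}
\usepackage[small]{titlesec}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,hmargin=2.70cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\ourclass}{\mathrm{Sym}^{(1,1)}_{\mathrm{R}}(\cH)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
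\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{On an elementary proof of the spectral characterization of entire
operators with deficiency indices $(1,1)$%
\thanks{Mathematics Subject Classification (2020): 47B25, 47A10, 30D15.}
\thanks{Keywords: symmetric operators, entire operators, partial fractions,
two spectra.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{5in}
\centerline{{\bf Abstract}} \bigskip
Silva and Toloza showed that the spectra of two selfadjoint extensions decide
whether a symmetric operator is entire, or entire in the generalized sense. We
give a short direct proof of both theorems. Sufficiency follows from the
partial fraction expansion of the reciprocal of a polynomial and dominated
convergence. Necessity follows from one rescaling argument. The proof uses
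neither de Branges spaces nor the theorems of Krein and Cartwright--Levinson
on entire functions.
\end{minipage}
\end{center}

\section{Introduction}

Krein's entire operators are defined by the existence of a special vector, the
entire gauge \cite{gorbachuk}. For deficiency indices $(1,1)$, Silva and
Toloza \cite[Theorem~4.5]{st} found a criterion that involves only
eigenvalues. The purpose of this note is to prove it by elementary means. It
reads as follows (see Theorem~\ref{thm:entire}).\\[3mm]
{\em Suppose that $A$ is a densely defined, closed, regular symmetric operator
with deficiency indices $(1,1)$, that $A_0\ne A_\gamma$ are selfadjoint
extensions of $A$, and that $\Sp(A_\gamma)=\{x_n\}$. For $A$ to be entire it
is necessary and sufficient that
\begin{itemize}
\item the sums $\sum_{0<|x_n|\le r}1/x_n$ converge as $r\to\infty$;
\item the positive and the negative eigenvalues $x_n$ have one and the same
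  finite density;
\item $\sum_n\abs{h_0(x_n)h_\gamma'(x_n)}^{-1}<\infty$, where $h_0$ and
  $h_\gamma$ are the principal value products with zero sets $\Sp(A_0)$ and
  $\Sp(A_\gamma)$.
\end{itemize}}

The proof in \cite{st} represents $A$ as multiplication in a de Branges space
and adapts a theorem of Woracek \cite{woracek} on zero-free functions
associated to such spaces. Behind that theorem stand Krein's theorem on entire
functions of bounded type \cite{krein} and the Cartwright--Levinson theorem
\cite[Chapter~V]{levin}. The later treatments \cite{st-n,st-survey} rely on
the more general results of \cite{langer,woracek2}. Baranov and Yakubovich
\cite{baranov} solve a related problem for a single spectrum, again by means
of de Branges spaces and Krein's theorem.

We work instead in an eigenbasis of $A_\gamma$, where an entire gauge is a
series $\sum a_n/(x_n-z)$ without zeros. Two facts about such series,
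Propositions~\ref{prop:sufficiency} and~\ref{prop:necessity}, then give the
theorem. Both are proved in full. The function theory that we take for granted
consists of the theorems of Liouville and Hadamard, the Herglotz representation
of positive harmonic functions, and the basic properties of $\log|g|$ for
entire $g$. In the proof of sufficiency no entire function has its growth
estimated, and the density condition serves only to make the products
converge.

Several of the ideas have earlier sources. The link between zero-free
functions and partial fractions appears in \cite{baranov} and in
\cite[Section~4]{st-db}, where Baranov is credited with reading it as an
eigenfunction expansion. Criteria akin to Proposition~\ref{prop:sufficiency}
are due to Bakan \cite[Chapter~III]{bakan} and Sherstyukov \cite{sherstyukov},
and Bakan also approximates entire functions by their polynomial divisors. The
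statement of Proposition~\ref{prop:necessity} is a known consequence of the
theorems of Krein and Cartwright--Levinson. Our direct proof combines the usual
splitting into Herglotz functions with the rescaling method of
\cite[Section~16.1]{hormander}. Lemma~\ref{lem:weights} is a form of Krein's
product formula \cite[Chapter~VII, Theorem~1]{levin}. What we contribute is the
short route from the definitions to the theorem.

Section~2 recalls the operator theory, and Section~3 treats partial fractions.
The criterion is proved in Section~4, and its analogue for generalized gauges
in Section~5.

\section{Review on entire operators}

Inner products are linear in the second argument. As in \cite{st}, $\ourclass$
is the class of densely defined, closed, simple symmetric operators $A$ in a
Hilbert space $\cH$ that have deficiency indices $(1,1)$ and are regular.
Regularity means that $A-zI$ is bounded below for each $z\in\C$. We use the
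following standard facts about such operators \cite{gorbachuk}.
\begin{itemize}
\item For each $z\in\C$, the subspace $\ran(A-\cc{z}I)$ is closed and its
  orthogonal complement $\Ker(A^*-zI)$ has dimension one.
\item Every selfadjoint extension $A_\beta$ has discrete spectrum, and each of
  the inclusions $\dom(A)\subset\dom(A_\beta)\subset\dom(A^*)$ has codimension
  one.
\end{itemize}
In particular, the eigenvalues of $A_\beta$ are simple. By regularity, an
eigenvector $\varphi$ of $A_\beta$ does not lie in $\dom(A)$, so
\begin{equation}\label{eq:domain}
\dom(A_\beta)=\dom(A)\dotplus\Span\{\varphi\}.
\end{equation}
Thus one eigenvalue determines the extension, and different extensions have
disjoint spectra.

\begin{definition}\label{def:entire}
A vector $\mu\in\cH$ is an {\em entire gauge} for $A\in\ourclass$ if
$\cH=\ran(A-zI)\dotplus\Span\{\mu\}$ for all $z\in\C$. Equivalently, $\mu$ is
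orthogonal to none of the lines $\Ker(A^*-zI)$, $z\in\C$. An operator that has
an entire gauge is called {\em entire}.
\end{definition}

\begin{lemma}\label{lem:orthogonal}
Let $\psi_b$ be an eigenvector of a selfadjoint extension $A_0$, with
eigenvalue $b$, and let $z\ne b$. Then $\Ker(A^*-zI)\perp\psi_b$ if and only if
$z\in\Sp(A_0)$.
\end{lemma}
\begin{proof}
By (\ref{eq:domain}), $\ran(A_0-\cc{z}I)=\ran(A-\cc{z}I)+\Span\{\psi_b\}$.
Taking orthogonal complements gives
$\Ker(A_0-zI)=\Ker(A^*-zI)\cap\{\psi_b\}^\perp$.
\end{proof}

\section{Some results on partial fractions}

In this section $X=\{x_n\}$ is an infinite set of real numbers with no finite
accumulation point. Let $N_+(r)$ and $N_-(r)$ count its points in $(0,r]$ and
in $[-r,0)$. We consider the conditions
\begin{itemize}
\item[(C1)] $\displaystyle\tau:=\lim_{r\to\infty}\sum_{0<|x_n|\le r}
  \frac1{x_n}$ exists and is finite;
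\item[(C2)] $\displaystyle\lim_{r\to\infty}\frac{N_+(r)}{r}
  =\lim_{r\to\infty}\frac{N_-(r)}{r}<\infty$;
\item[(C2$'$)] $\displaystyle\sum_{x_n\ne0}\frac1{x_n^2}<\infty$.
\end{itemize}
Clearly (C2) implies (C2$'$).

\begin{remark}
List the positive points $x_n^+$ and the negative points $x_n^-$ by increasing
modulus. Then (C2) says that $\lim n/x_n^+=-\lim n/x_n^-<\infty$, where the
limit along a finite sequence is read as $0$. This is condition (C2) of
\cite{st}. The minus sign is missing from the arXiv text of \cite{st} and is
supplied in \cite[Section~3.2]{st-survey}.
\end{remark}

Assume (C1) and (C2$'$). For a compact interval $J\ni0$ put
\[
p_J(z):=\prod_{x_n\in J}\Bigl(1-\frac{z}{x_n}\Bigr),\qquad
\tau_J:=\lim_{r\to\infty}\sum_{x_n\in[-r,r]\setminus J}\frac1{x_n},
\]
where the factor corresponding to $x_n=0$, if there is one, is $z$. The
{\em principal value product} $h:=\lim_{r\to\infty}p_{[-r,r]}$ converges
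locally uniformly, and for every $J$
\begin{equation}\label{eq:tail}
h(z)=p_J(z)\,e^{-\tau_Jz}\prod_{x_n\notin J}
\Bigl(1-\frac{z}{x_n}\Bigr)e^{z/x_n}.
\end{equation}
It is a real entire function whose zeros are simple and form the set $X$.

Although $\tau_{[-R,R]}\to0$, the numbers $R\,\tau_{[-R,R]}$ may be unbounded.
For this reason the next lemma truncates $h$ asymmetrically.

\begin{lemma}\label{lem:truncation}
Assume (C1) and (C2$'$). For all large $R$ there are compact intervals
$J=J(R)\supset[-R,R]$ such that $p_J\to h$ locally uniformly as $R\to\infty$,
and
\[
\abs{h'(x_k)}\le e\abs{p_J'(x_k)}\qquad\text{for all }x_k\in J.
\]
\end{lemma}
\begin{proof}
If $x_k\in J$ and $x_n\notin J$, then $x_k/x_n<1$. Since $0<(1-t)e^t\le1$ for
$t<1$, formula (\ref{eq:tail}) yields
$\abs{h'(x_k)}\le e^{-\tau_Jx_k}\abs{p_J'(x_k)}$. It also shows that
$p_J\to h$ provided that $\tau_J\to0$. So it is enough to arrange that
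\[
\tau_J\to0\qquad\text{and}\qquad-\tau_Jx_k\le1\quad\text{for all }x_k\in J.
\]
This requirement is symmetric under the reflection $X\mapsto-X$.

If $X$ is semibounded, say from below, take $J=[-R,R]$. For large $R$ we have
$\tau_J>0$, hence $-\tau_Jx_k\le\tau_J\abs{\min X}$, and $\tau_J\to0$ by (C1).

If $X$ is not semibounded, fix $R$ and suppose, by symmetry, that
$\tau_{[-R,R]}\ge0$. As $r$ increases from $R$, the number
\[
\tau_{[-R,r]}=\tau_{[-r,r]}+\sum_{-r\le x_n<-R}\frac1{x_n}
\]
changes only when $r$ reaches a point of $X$, and then it drops by $1/r$. The
right-hand side shows that it eventually becomes negative. Let $r$ be the first
point at which this happens, and take $J=[-R,r]$. Then $-1/r\le\tau_J<0$.
Therefore $\abs{\tau_J}\le1/R$, and $-\tau_Jx_k\le1$ whenever $x_k\le r$.
\end{proof}

\begin{proposition}\label{prop:sufficiency}
Assume (C1) and (C2$'$), and let $z,b\in\C\setminus X$. Then
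\begin{align}
\frac1{h(z)}&=\sum_n\frac1{h'(x_n)(z-x_n)},\label{eq:expansion0}\\
\frac1{h(z)}-\frac1{h(b)}&=\sum_n\frac1{h'(x_n)}
  \Bigl(\frac1{z-x_n}-\frac1{b-x_n}\Bigr),\label{eq:expansion1}
\end{align}
each identity being valid whenever its series converges absolutely.
\end{proposition}
\begin{proof}
Both identities hold for the polynomials $p_J$ of Lemma~\ref{lem:truncation}
in place of $h$, with the sums taken over $x_n\in J$. The coefficients
$1/p_J'(x_n)$ tend to $1/h'(x_n)$ as $R\to\infty$, and their moduli do not
exceed $e/\abs{h'(x_n)}$. Apply dominated convergence.
\end{proof}

For the converse, nothing is assumed about the distribution of $X$.

\begin{proposition}\label{prop:necessity}
Let $b\in\R\setminus X$, $\alpha\in\C$, and $a_n\in\C\setminus\{0\}$ with
$\sum_n\abs{a_n}/(1+x_n^2)<\infty$. Suppose that
\begin{equation}\label{eq:F}
F(z)=\alpha+\sum_na_n\Bigl(\frac1{x_n-z}-\frac1{x_n-b}\Bigr)
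\end{equation}
has no zeros in $\C\setminus X$. Then $X$ satisfies (C1) and (C2), and
$\abs{a_nh'(x_n)}$ does not depend on $n$.
\end{proposition}
\begin{proof}
The function $g:=1/F$ is entire, and its zeros are simple and form the set $X$.
Write $z=x+iy$ and put
\[
u(z):=\log\abs{g(z)},\qquad u_R(z):=\frac{u(Rz)}{R},\qquad
\nu_R:=\frac1R\sum_n\delta_{x_n/R}.
\]
We find the limit of $u_R$ as $R\to\infty$. Its Laplacian will give (C2), and
its derivative in $x$ will give (C1).

1) Write $a_n=\sum_{j=0}^3i^ja_{n,j}$ with $0\le a_{n,j}\le\abs{a_n}$.
Accordingly $F=\alpha+\sum_ji^jF_j$, where $\im F_j\ge0$ in the upper
half-plane $\C^+$. There $\abs{F_j+i}\ge\max\{1,\abs{F_j}\}$, so the harmonic
function
\[
w:=\log(\abs{\alpha}+4)+\sum_j\log\abs{F_j+i}
\]
satisfies $w\ge0$ and $w\ge\log\abs{F}=-u$. Thus $u=(u+w)-w$ is a difference of
nonnegative harmonic functions in $\C^+$. By the Herglotz representation,
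\[
u(z)=k_+y+\int_\R\frac{y\,(1+t^2)}{(x-t)^2+y^2}\,d\sigma(t),\qquad y>0,
\]
with $k_+\in\R$ and a finite signed measure $\sigma$. For $0<y<R$ the integral
$\int_{-R}^Ry\,((x-t)^2+y^2)^{-1}dx$ is at most $\pi$, and it is at most
$8R^2/t^2$ when $\abs{t}>2R$. Hence it never exceeds $5\pi R^2/(R^2+t^2)$, and
by dominated convergence
\[
\frac1{R^3}\int_0^R\!\!\int_{-R}^R\abs{u-k_+y}\,dx\,dy
\le5\pi\int_\R\frac{1+t^2}{R^2+t^2}\,d\abs{\sigma}(t)\longrightarrow0.
\]
The lower half-plane is treated in the same way, with $F_j-i$ in place of
$F_j+i$. Changing variables, we conclude that
\begin{equation}\label{eq:limit}
u_R\to U\ \text{ in }L^1_{\mathrm{loc}}(\C),\qquad
\text{where }U(z):=k_\pm\abs{y}\ \text{ for }\pm y\ge0.
\end{equation}

2) In the sense of distributions, $\Delta u_R=2\pi\nu_R$, while $\Delta U$ is
$k_++k_-$ times the Lebesgue measure on $\R$. By (\ref{eq:limit}), the positive
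measures $\nu_R$ converge on test functions to $\rho\,dt$, where
$\rho:=(k_++k_-)/2\pi$. Squeezing indicators between test functions, we get
$\nu_R(K)\to\rho\abs{K}$ for every bounded interval $K$. For $K=(0,1]$ and
$K=[-1,0)$ this is (C2).

3) By (\ref{eq:limit}) and the sub-mean value inequality, $u_R$ is bounded
above on the unit disk, uniformly for large $R$. So $g$ has exponential type,
and Hadamard's theorem gives
\begin{equation}\label{eq:hadamard}
g(z)=Cz^\epsilon e^{az}\prod_{x_n\ne0}\Bigl(1-\frac z{x_n}\Bigr)e^{z/x_n},
\qquad\epsilon\in\{0,1\}.
\end{equation}
Consequently,
\begin{align}
\partial_xu_R(i)=\re\frac{g'(iR)}{g(iR)}
&=\re a+\sum_{x_n\ne0}\frac{R^2}{x_n(x_n^2+R^2)}\nonumber\\
&=\re a+\sum_{0<|x_n|\le R}\frac1{x_n}+\int_\R\omega\,d\nu_R,
\label{eq:derivative}
\end{align}
where $\omega(t):=-t/(1+t^2)$ for $\abs{t}\le1$ and $\omega(t):=1/(t+t^3)$ for
$\abs{t}>1$.

The functions $u_R$ are harmonic near $i$, so (\ref{eq:limit}) implies
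$\partial_xu_R(i)\to\partial_xU(i)=0$. The last integral in
(\ref{eq:derivative}) also tends to $0$. Indeed, $\omega$ is odd, bounded and
piecewise continuous, so by 2) the integral over $[-T,T]$ tends to
$\rho\int_{-T}^T\omega\,dt=0$. The rest is $O(T^{-2})$ uniformly in $R\ge1$,
because $\abs{\omega(t)}\le\abs{t}^{-3}$ and, by (C2), $\nu_R([-t,t])/t$ is
bounded for $t,R\ge1$. Thus (C1) holds with $\tau=-\re a$.

Finally, comparing (\ref{eq:hadamard}) with (\ref{eq:tail}) for $J=\{0\}$, we
find $g(z)=Ce^{i(\im a)z}h(z)$. Since $a_n=-1/g'(x_n)$, it follows that
$\abs{a_nh'(x_n)}=1/\abs{C}$.
\end{proof}

\section{Representation in an eigenbasis and entire operators}

Fix $A\in\ourclass$ and two different selfadjoint extensions $A_0$ and
$A_\gamma$. Let $X=\{x_n\}:=\Sp(A_\gamma)$, and let $\{\varphi_n\}$ be a
corresponding orthonormal basis of eigenvectors. Fix $b\in\Sp(A_0)$ and an
eigenvector $\psi_b$ of $A_0$ with this eigenvalue. For $z\notin X$ define
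\begin{equation}\label{eq:psi}
\psi(z):=\psi_b+(z-b)(A_\gamma-zI)^{-1}\psi_b
=\sum_n\frac{c_n}{x_n-z}\,\varphi_n,\qquad
c_n:=(x_n-b)\inner{\varphi_n}{\psi_b}.
\end{equation}
Since $x_n\notin\Sp(A_0)$, Lemma~\ref{lem:orthogonal} shows that $c_n\ne0$.
Also,
\begin{equation}\label{eq:c}
\sum_n\frac{\abs{c_n}^2}{1+x_n^2}<\infty.
\end{equation}
The first expression in (\ref{eq:psi}) gives $A^*\psi(z)=z\psi(z)$. Therefore
\begin{equation}\label{eq:kernels}
\Ker(A^*-zI)=\Span\{\psi(z)\}\quad(z\notin X),\qquad
\Ker(A^*-x_nI)=\Span\{\varphi_n\}.
\end{equation}

We write $h_\gamma$ and $h_0$ for the principal value products of
$\Sp(A_\gamma)$ and $\Sp(A_0)$. The second spectrum enters the proof only
through the next lemma.

\begin{lemma}\label{lem:weights}
If $\Sp(A_\gamma)$ satisfies (C1) and (C2$'$), then so does $\Sp(A_0)$, and
there is $\kappa>0$ such that
\begin{equation}\label{eq:weights}
\abs{c_nh_\gamma'(x_n)}^2=\kappa\abs{h_0(x_n)h_\gamma'(x_n)}
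\qquad\text{for all }n.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:orthogonal}, the zero set of
\[
m(z):=(z-b)\inner{\psi_b}{\psi(z)}
=\sum_n\abs{c_n}^2\Bigl(\frac1{x_n-z}-\frac1{x_n-b}\Bigr)
\]
is $\Sp(A_0)$. We have $\im m>0$ in $\C^+$ and $m'>0$ on $\R\setminus X$, and
$m$ runs from $-\infty$ to $+\infty$ between consecutive poles. Hence the zeros
are simple and interlace with $X$. So (C2$'$) passes to $\Sp(A_0)$ by
comparison, and (C1) by Leibniz's test for alternating series on each
half-line.

The function $q:=mh_\gamma/h_0$ is real, entire and zero-free. For $z\in\C^+$,
the angle $\arg(z-t)\in(0,\pi)$ increases with $t\in\R$. By interlacing, the
argument of each partial product of $h_\gamma/h_0$ is, up to a sign and an
additive constant, an alternating sum of such angles in decreasing order. It
therefore varies by at most $\pi$ over $\C^+$. The same holds for the limit
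$h_\gamma/h_0$, and also for $m$. Thus the entire function $\log q$ has bounded
imaginary part in $\C^+$ and, by symmetry, in $\C$. By Liouville's theorem $q$
is constant. The residues of $m=qh_0/h_\gamma$ give
$\abs{c_n}^2=\abs{q\,h_0(x_n)/h_\gamma'(x_n)}$, which is (\ref{eq:weights}).
\end{proof}

\begin{theorem}[Silva--Toloza]\label{thm:entire}
Let $A_0\ne A_\gamma$ be selfadjoint extensions of $A\in\ourclass$. Then $A$ is
entire if and only if $\Sp(A_\gamma)=\{x_n\}$ satisfies (C1), (C2) and
\begin{equation}
\sum_n\frac1{\abs{h_0(x_n)h_\gamma'(x_n)}}<\infty.\tag{C3$^\sharp$}
\end{equation}
The statement remains true with (C2$'$) in place of (C2).
\end{theorem}
\begin{proof}
Vectors $\mu\in\cH$ correspond to square summable sequences
$\lambda_n=\inner{\mu}{\varphi_n}$. By (\ref{eq:kernels}), $\mu$ is an entire
gauge exactly when no $\lambda_n$ vanishes and
\[
F(z):=\inner{\mu}{\psi(z)}=\sum_n\frac{c_n\lambda_n}{x_n-z}
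\]
has no zeros. By (\ref{eq:c}) and the Cauchy--Schwarz inequality, the series
converges absolutely, and $F$ has the form (\ref{eq:F}) with $a_n=c_n\lambda_n$
and $\alpha=F(b)$.

Let $\mu$ be an entire gauge. Proposition~\ref{prop:necessity} gives (C1) and
(C2), and shows that $\abs{\lambda_n}$ is a nonzero constant multiple of
$\abs{c_nh_\gamma'(x_n)}^{-1}$. In view of (\ref{eq:weights}), the convergence
of $\sum_n\abs{\lambda_n}^2$ is (C3$^\sharp$).

Conversely, assume (C1), (C2$'$) and (C3$^\sharp$), and put
\begin{equation}\label{eq:gauge}
\lambda_n:=-\frac1{c_nh_\gamma'(x_n)}.
\end{equation}
These numbers are nonzero, and they are square summable by (\ref{eq:weights}).
For the corresponding $\mu$, identity (\ref{eq:expansion0}) says that
$F=1/h_\gamma$. This function has no zeros, so $\mu$ is an entire gauge.
\end{proof}

\begin{remark}
Formula (\ref{eq:gauge}) gives an entire gauge explicitly. Also, since (C1) and
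(C2$'$) are what makes the product $h_\gamma$ converge, the theorem shows that
the density condition (C2) is a consequence of the summability condition
(C3$^\sharp$).
\end{remark}

\section{Operators entire in the generalized sense}

The same two propositions yield \cite[Theorem~5.4]{st}. We keep the notation of
Section~4 and denote by $\cH_+$ the space $\dom(A^*)$ with the graph norm. The
following is \cite[Definition~5.2]{st}, written without the functional model.

\begin{definition}
An operator $A\in\ourclass$ is {\em entire in the generalized sense} if some
continuous linear functional on $\cH_+$ annihilates none of the lines
$\Ker(A^*-zI)$, $z\in\C$.
\end{definition}

\begin{theorem}[Silva--Toloza]\label{thm:generalized}
Let $A_0\ne A_\gamma$ be selfadjoint extensions of $A\in\ourclass$. Then $A$ is
entire in the generalized sense if and only if $\Sp(A_\gamma)=\{x_n\}$
satisfies (C1), (C2) and
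\begin{equation}
\sum_{x_n\ne0}\frac1{x_n^2\abs{h_0(x_n)h_\gamma'(x_n)}}<\infty.
\tag{C3$^\flat$}
\end{equation}
Here too (C2) may be replaced by (C2$'$).
\end{theorem}
\begin{proof}
Since $b\notin X$, we have $\cH_+=\dom(A_\gamma)\dotplus\Span\{\psi_b\}$. The
first summand is closed in $\cH_+$ and has the orthonormal basis
$(1+x_n^2)^{-1/2}\varphi_n$. A continuous functional $\lambda$ is therefore
given by the numbers $\alpha=\lambda(\psi_b)$ and
$\lambda_n=\lambda(\varphi_n)$, subject only to
\begin{equation}\label{eq:dual}
\sum_n\frac{\abs{\lambda_n}^2}{1+x_n^2}<\infty.
\end{equation}
As $\psi(z)-\psi_b\in\dom(A_\gamma)$, the function $F(z):=\lambda(\psi(z))$ is
given by (\ref{eq:F}) with $a_n=c_n\lambda_n$. Moreover,
$\sum_n\abs{a_n}/(1+x_n^2)<\infty$ by (\ref{eq:c}) and (\ref{eq:dual}). By
(\ref{eq:kernels}), $\lambda$ has the required property exactly when no
$\lambda_n$ vanishes and $F$ has no zeros.

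If $\lambda$ has this property, Proposition~\ref{prop:necessity} gives (C1) and
(C2), and together with (\ref{eq:weights}) it turns (\ref{eq:dual}) into
(C3$^\flat$). Conversely, assume (C1), (C2$'$) and (C3$^\flat$). Take
$\alpha=1/h_\gamma(b)$ and define $\lambda_n$ by (\ref{eq:gauge}). Then
(\ref{eq:dual}) holds by (\ref{eq:weights}), and (\ref{eq:expansion1}) gives
$F=1/h_\gamma$, which has no zeros.
\end{proof}

\end{document}
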